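\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}

\title{\bf\Large Decomposing $O(m)$-edge-connected graphs into copies of a tree with $m$ edges: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree with $m$ edges. Hasanvand (2022) proved that an $O(m)$-edge-connected simple graph of size divisible by $m$ decomposes into copies of $T$ if its minimum degree is at least $2^{O(m)}$ or its girth exceeds the diameter of $T$. We give a short deterministic proof that rests only on textbook results. It needs edge-connectivity $30m$ and lowers the minimum degree to $300m^4$. In particular, the edge-connectivity in the Bar\'at--Thomassen conjecture can be taken polynomial in $m$.
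\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed unless the graph is called simple. We write $\delta(G)$ for the minimum degree of $G$. For $U\subseteq V(G)$, the numbers of edges with one end and with both ends in $U$ are $d_G(U)$ and $e_G(U)$. A {\it factor} is a spanning subgraph, and a graph with $k$ edge-disjoint spanning trees is {\it $k$-tree-connected}. Oriented edges are called {\it arcs}, and $d^+$ and $d^-$ denote out-degree and in-degree. An orientation is {\it balanced} if $|d^+(v)-d^-(v)|\le 1$ for all $v$. Every graph has one: join the vertices of odd degree to a new vertex and follow Euler tours.

Throughout, $T$ is a tree with $m\ge1$ edges. A {\it growth order} of $T$ is an ordering of $V(T)$ in which each vertex but the first has exactly one earlier neighbour, its {\it parent}. Any vertex may be taken first. A {\it homomorphic copy} of $T$ in a simple graph $G$ is a map $\phi:V(T)\to V(G)$ that sends the edges of $T$ to $m$ distinct edges of $G$. It is an {\it isomorphic copy} if $\phi$ is injective. A partition of $E(G)$ into homomorphic copies is a {\it $T^*$-edge-decomposition}, and a partition into isomorphic copies is a {\it $T$-edge-decomposition}.

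The study of such decompositions in highly edge-connected graphs began with a conjecture of Bar\'at and Thomassen (2006).

\begin{conj}[\cite{BT}]\label{conj:BT}
There is an integer $k_T$ such that a $k_T$-edge-connected simple graph has a $T$-edge-decomposition whenever $m$ divides its size.
\end{conj}

Thomassen (2012)~\cite{T12} settled the case of stars by finding orientations with prescribed out-degrees modulo $m$, and Lov\'asz, Thomassen, Wu, and Zhang (2013)~\cite{LTWZ} made his bound linear. Paths were handled by Botler, Mota, Oshiro, and Wakabayashi (2017)~\cite{BMOW}. Merker (2017)~\cite{M} obtained $T^*$-edge-decompositions for all trees. Bensmail, Harutyunyan, Le, Merker, and Thomass\'e (2017)~\cite{BHLMT} turned these into $T$-edge-decompositions by a probabilistic argument, which proved the conjecture with a bound of factorial type. Hasanvand (2022) then showed that linear edge-connectivity is enough when the girth or the minimum degree is large. With its explicit constants, his theorem reads as follows.

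\begin{thm}[\cite{H}]\label{thm:H}
A simple graph $G$ of size divisible by $m$ has a $T$-edge-decomposition in each of the following cases:
\begin{itemize}
\item $G$ is $31m$-edge-connected, $\delta(G)\ge 35m$, and $\girth(G)>\diam(T)$.
\item $G$ is $88m$-edge-connected and $\delta(G)\ge 2^{200m}$.
\end{itemize}
\end{thm}

The proof in~\cite{H} treats bipartite graphs first and then reduces each of the two cases to them by a separate argument. It imports results on even factorizations, modulo factors, and vertex splitting from companion papers. It also uses the whole probabilistic part of~\cite{BHLMT}, which relies on the Local Lemma and McDiarmid's inequality. We need none of these results, and we obtain a stronger statement.

\begin{thm}\label{thm:main}
A simple graph $G$ of size divisible by $m$ has a $T$-edge-decomposition in each of the following cases:
\begin{itemize}
\item $G$ is $28m$-edge-connected and $\girth(G)>\diam(T)$.
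\item $G$ is $30m$-edge-connected and $\delta(G)\ge 300m^4$.
\end{itemize}
\end{thm}

Thus $k_T=300m^4$ works in Conjecture~\ref{conj:BT}. We know of no earlier polynomial bound valid for all trees.

The proof has two steps. The first finds a $T^*$-edge-decomposition of every $14m$-tree-connected simple graph of size divisible by $m$. It follows the degree equations of Merker~\cite{M} and Hasanvand's grouping of the vertices of $T$ by degree~\cite{H}. However, it treats non-bipartite graphs directly: edges that do not cross a maximum cut are given to vertices of $T$ of degree at most two, where they cause no divisibility problem.

The second step, which is the main simplification, makes the copies injective in $m$ rounds. We use the branch switch of~\cite{BHLMT}. There the partners for all switches come from one random decomposition, whose quality has to be maintained from round to round. Here we greedily set aside $2m$ isomorphic copies for each vertex and each round, before anything is decomposed. These can repair an \emph{arbitrary} $T^*$-edge-decomposition of the remaining edges. Consequently, the first step does not have to keep track of minimum degrees.

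\section{Basic tools: tree-connected graphs}

We use Hall's theorem, K\"onig's edge-colouring theorem, the matrix-tree theorem, and the matroid union and intersection theorems (for the last two, see~\cite{S}). We also use the theorem of Nash-Williams and Tutte~\cite{NW,Tu}: a graph is $k$-tree-connected if and only if every partition $P$ of its vertex set has at least $k(|P|-1)$ edges between different parts. In particular, $2k$-edge-connected graphs are $k$-tree-connected. The four tools in this section are known or are variants of known results, and we prove all of them.

\begin{lem}[\cite{W}]\label{lem:split}
For every $k\ge1$, a directed graph decomposes into $k$ factors $F$, each satisfying $|d_F^+(v)-d^+(v)/k|<1$ and $|d_F^-(v)-d^-(v)/k|<1$ for all $v$.
\end{lem}

\begin{proof}
Divide the arcs leaving each vertex into groups of size $k$ and at most one smaller group, and do the same with the arcs entering it. Regard each arc as an edge between its two groups. This bipartite graph has a proper $k$-edge-colouring by K\"onig's theorem, and the colour classes are the required factors.
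\end{proof}

\begin{lem}[\cite{T08,H}]\label{lem:cut}
Every $2k$-tree-connected graph $G$ has a $k$-tree-connected bipartite factor.
\end{lem}

\begin{proof}
Let $H$ consist of the edges of a maximum cut. Then $d_H(U)\ge d_G(U)/2$ for every $U$, since otherwise moving each vertex of $U$ to the other side would enlarge the cut. Summing over the parts of a partition shows that $H$ keeps at least half of the edges between different parts. Now apply the theorem of Nash-Williams and Tutte.
\end{proof}

The next lemma is a variant of~\cite[Theorem 2.2]{H}.

\begin{lem}\label{lem:select}
Let $G$ be the union of $k$ edge-disjoint spanning trees, let $E_1,\ldots,E_p$ partition $E(G)$, and let $1\le q\le k$. Then $G$ has $q$ edge-disjoint spanning trees that together use at most $\lceil q|E_j|/k\rceil$ edges of each $E_j$.
\end{lem}

\begin{proof}
The edge sets obeying these bounds form a matroid, and so do the unions of $q$ forests. Their rank functions $\rho_1,\rho_2$ satisfy $\rho_i(Z)\ge q|Z|/k$ for every edge set $Z$; for $\rho_2$, take the $q$ given trees that contain the most edges of $Z$. By the matroid intersection theorem, there is a common independent set of size
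$$\min_Z\big(\rho_1(Z)+\rho_2(E(G)\setminus Z)\big)\ge q|E(G)|/k=q(|V(G)|-1).$$
A union of $q$ forests of this size consists of $q$ edge-disjoint spanning trees.
\end{proof}

Like the earlier proofs, ours needs orientations with prescribed residues. We use the recent version of Jafari (2026), which sharpens~\cite{T12,LTWZ}. We include a short proof for completeness and claim no novelty for it. The weights in it are the maximum-entropy weights of~\cite{AGMOS}, and a related argument with weighted spanning trees and energies appears in~\cite{N}.

\begin{thm}[\cite{J}]\label{thm:orient}
Let $q\ge1$, and let $G=(V,E)$ be $q$-tree-connected, or merely connected if $q=2$. If $p:V\to\mathbb Z$ satisfies $\sum_v p(v)\equiv|E|\pmod q$, then $G$ has an orientation with $d^+(v)\equiv p(v)\pmod q$ for all $v$.
\end{thm}

\begin{proof}
Assume that $|V|\ge2$. By orienting surplus edges arbitrarily and adjusting $p$, we may assume that $G$ is the union of $q$ edge-disjoint spanning trees, or that $q=2$ and $G$ is a tree. In the latter case, repeatedly orient the edge at a leaf as that leaf requires, and remove the leaf. The last vertex is correct by the condition on the sum.

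In the former case, let $W$ be the space of vectors in $\mathbb R^V$ with sum zero. For each edge $e=uv$, fix $b_e=\mathbf 1_u-\mathbf 1_v\in W$. For $y\in\mathbb R^E$, put $w_e=\exp(y_e)$ and regard $L=\sum_e w_eb_eb_e^{\top}$ as a positive definite operator on $W$. The matrix-tree theorem gives $\det L=|V|\sum_S\prod_{e\in S}w_e$, where $S$ ranges over all spanning trees. One of our $q$ trees has $y$-weight at least $\frac1q\sum_ey_e$, so
$$\Phi(y)=\log\det L-\tfrac1q\textstyle\sum_ey_e\ge0 .$$
A smooth function that is bounded below has points of arbitrarily small gradient (minimize $\Phi(y)+\eta\|y\|^2$ and let $\eta\to0$). Here $\partial\Phi/\partial y_e=w_eR_e-1/q$, where $R_e=b_e^{\top}L^{-1}b_e$. Hence we can fix $y$ with $qw_eR_e\le1+1/|E|$ for all $e$.

Among the vectors $g\in\mathbb Z^V$ with $g\equiv p\pmod q$ and $\sum_vg(v)=|E|$, choose one that minimizes $z^{\top}L^{-1}z$, where $z=g-d_G/2\in W$. Comparing $g$ with $g\pm qb_e$ gives $|b_e^{\top}L^{-1}z|\le qR_e/2$. So all coefficients in $z=\sum_e(w_eb_e^{\top}L^{-1}z)\,b_e$ have absolute value at most $\frac12(1+1/|E|)$. For every $U\subseteq V$, it follows that
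$$\sum_{v\in U}g(v)=e_G(U)+\tfrac12d_G(U)+\sum_{v\in U}z(v)\ge e_G(U)-\tfrac12,$$
and thus $\sum_{v\in U}g(v)\ge e_G(U)$. By Hall's theorem, we can assign each edge to one of its ends so that every $v$ receives $g(v)$ edges. Direct each edge away from that end.
\end{proof}

\section{Preliminary results: factors with divisible in-degrees}

\subsection{Homomorphic copies from three factors}

Let $(A,B)$ be the bipartition of $T$, with $|B|\ge|A|$, and let $\ell$ be the number of leaves in $B$. We partition $B$ into three sets, and write $m_i=\sum_{t\in B_i}d_T(t)$, so that $m=m_0+m_1+m_2$.
\begin{itemize}
\item $B_1$ consists of the vertices of $B$ of degree at least three.
\item $B_2$ is empty if $B$ has no vertex of degree two. Otherwise, it consists of all such vertices and $2\lfloor\ell/4\rfloor$ leaves of $B$.
\item $B_0$ consists of the remaining leaves of $B$.
\end{itemize}
Note that $m_2$ is even and that $m_1/3-\ell\le\sum_{t\in B}(d_T(t)-2)=m-2|B|\le-1$. Hence $\ell\ge1$, and
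\begin{equation}\label{eq:tree}
m_1\le3(\ell-1),\qquad m_0\ge\ell/2,\qquad m_2=0\ \text{ or }\ m_2\ge\ell/2 .
\end{equation}
The following lemma is an oriented form of~\cite[Lemma 3.2]{M}, combined with the usual proof of Petersen's $2$-factor theorem.

\begin{lem}\label{lem:three}
Let $G$ be a simple graph and let $n:V(G)\to\mathbb Z_{\ge0}$. Suppose that an orientation of $G$ decomposes into factors $G_0,G_1,G_2$ with $d^+_{G_i}=m_in$, such that all in-degrees of $G_1$ are multiples of $m_1$ and all in-degrees of $G_2$ are even. Then $G$ has a $T^*$-edge-decomposition.
\end{lem}

\begin{proof}
We first decompose $G$ into factors $F_e$, $e\in E(T)$, such that $d^+_{F_e}=n$, and $d^-_{F_e}=d^-_{F_f}$ whenever $e$ and $f$ meet in $B$. The factors for the $m_i$ edges at $B_i$ come from $G_i$, and there is nothing to do if $m_i=0$. For $i=0,1$, apply Lemma~\ref{lem:split} with $k=m_i$.

For $i=2$, use Lemma~\ref{lem:split} to halve all in-degrees and out-degrees of $G_2$. Match the arcs of the first half with those of the second so that matched arcs have the same head, and regard a matched pair $xy$, $x'y$ as a new arc from $x$ to $x'$. The new directed graph has in-degrees and out-degrees $m_2n/2$, so it splits into $m_2/2$ factors with in-degrees and out-degrees $n$. Each of these yields two factors of $G_2$ with out-degrees $n$ and with equal in-degrees. Give one such couple to each vertex of degree two in $B_2$, and give the remaining factors to the leaves in $B_2$.

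For $e=ab$ with $a\in A$ and $b\in B$, call the tail of an arc of $F_e$ its $a$-end and the head its $b$-end. For $t\in e$, the number $n_t(v)$ of arcs of $F_e$ with $t$-end $v$ does not depend on $e$. Now follow a growth order with first vertex $t_0$, starting with $n_{t_0}(v)$ one-vertex copies at each $v$. Suppose that the next vertex $t$ has parent $s$, and that exactly $n_s(v)$ partial copies map $s$ to $v$. Extend these copies by the $n_s(v)$ arcs of $F_{st}$ with $s$-end $v$, one arc each. Doing so for all $v$ uses every arc of $F_{st}$ once, and afterwards exactly $n_t(v)$ copies map $t$ to $v$. At the end we have a $T^*$-edge-decomposition.
\end{proof}

\subsection{Adjusting in-degrees with cherries}

A {\it cherry} is a path $yxy'$ with two edges, and $x$ is its {\it centre}. Let $\mathcal C$ be a set of edge-disjoint cherries. Its {\it link graph} on a vertex set $Y$ has one edge $yy'$ for each cherry $yxy'\in\mathcal C$ with $y,y'\in Y$. We need well-connected link graphs that use few cherries at each centre.

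\begin{lem}\label{lem:cherry}
Let $H$ be a bipartite graph with sides $X,Y$ that is the union of $k$ edge-disjoint spanning trees, and let $0\le q\le k/2$. Then $H$ has a set of edge-disjoint cherries centred in $X$ whose link graph on $Y$ is $q$-tree-connected, with fewer than $\frac qk(d_H(x)-k)+1$ cherries centred at each $x\in X$.
\end{lem}

\begin{proof}
For $q=0$ take no cherries. Otherwise, Lemma~\ref{lem:select} gives $q$ edge-disjoint spanning trees whose total degree $s(x)$ at each $x\in X$ is at most $\lceil qd_H(x)/k\rceil\le\lceil d_H(x)/2\rceil$. Call the other edges of $H$ spare. There are at least $s(x)-1$ spare edges at $x$.

Suppose that some $x\in X$ is not a leaf of one of these trees, say $S$. Take an unused spare edge $xy'$, and an edge $xy$ of $S$ such that $y$ and $y'$ lie in different components of $S-x$. Record the cherry $yxy'$, and replace $xy$ in $S$ by a new edge $yy'$. Then $S$ is still a spanning tree, the degree of $x$ has dropped by one, and no other degree in $X$ has changed. After $s(x)-q$ such steps at every $x$, all vertices of $X$ are leaves of all $q$ trees. Deleting $X$ leaves $q$ edge-disjoint spanning trees of the link graph. Finally, $s(x)-q<\frac qk(d_H(x)-k)+1$.
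\end{proof}

Given a partition of the vertex set into two sides $V_1,V_2$, an edge is {\it inner} if its ends lie on the same side, and {\it crossing} otherwise. The idea of orienting a link graph in order to choose one edge from each cherry comes from~\cite{T13} and~\cite[Lemma 4.1]{M}.

\begin{lem}\label{lem:adjust}
Let $q\ge1$. In a directed graph with sides $V_1,V_2$, let $\mathcal C$ be a set of edge-disjoint cherries, each formed by two crossing arcs leaving its centre, with $c(v)$ of them centred at $v$. Let $F$ be a set of arcs outside these cherries. Assume the following:
\begin{itemize}
\item The link graphs on $V_1$ and on $V_2$ are $q$-tree-connected, or merely connected if $q=2$.
\item For each $v$, both $d_F^+(v)+c(v)$ and the number of inner arcs of $F$ leaving $v$ are multiples of $q$.
\end{itemize}
Then we can add one arc of each cherry to $F$ so that all in-degrees of $F$ become multiples of $q$.
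\end{lem}

\begin{proof}
Add one arc of each cherry in any way. The number of arcs of the resulting set with head in $V_1$ equals the number with tail in $V_2$, minus the number inside $V_2$, plus the number inside $V_1$. It is therefore a multiple of $q$. Hence the size of the link graph on $V_1$ is congruent to $-\sum_{v\in V_1}d_F^-(v)$ modulo $q$. By Theorem~\ref{thm:orient}, this graph has an orientation in which each $v$ has out-degree congruent to $-d^-_F(v)$. When $yy'$ is directed away from $y$, choose the arc $xy$ from its cherry $yxy'$. Treat $V_2$ in the same way.
\end{proof}

\section{Graphs with large girth}

We now construct the three factors required by Lemma~\ref{lem:three}.

\begin{thm}\label{thm:hom}
Every $14m$-tree-connected simple graph $G$ of size divisible by $m$ has a $T^*$-edge-decomposition.
\end{thm}

\begin{proof}
Put $k_2=\lceil2m/\ell\rceil$ and $k_1=3m-k_2$. Then $2\le k_2\le\min\{2m,3m/\ell\}$, so \eqref{eq:tree} gives
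\begin{equation}\label{eq:k}
k_1\ge m,\qquad m_1/k_1\le\ell/m,\qquad 2/k_2\le\ell/m .
\end{equation}
Also $k_1\ge2m_1$, because $m_1>0$ implies $\ell\ge2$ and hence $k_1\ge2m$.

\smallskip\noindent{\it The orientation.}
By Lemma~\ref{lem:cut}, choose sides $V_1,V_2$ such that the crossing edges contain $7m$ edge-disjoint spanning trees. Remove isomorphic copies of $T$ made of inner edges for as long as possible; it suffices to decompose what is left. A simple graph of minimum degree at least $m$ contains $T$, so every subgraph of the remaining inner edges has a vertex of degree less than $m$. By taking such vertices one at a time, orient the inner edges so that $r(v)<m$ of them leave each $v$.

For $i=1,2$, direct $k_i$ of the spanning trees from $V_1$ to $V_2$ and another $k_i$ from $V_2$ to $V_1$. Let $d_i(v)\ge k_i$ be the out-degree of $v$ in these $2k_i$ trees. We have used $6m$ trees in all, so the edges not yet oriented form an $m$-tree-connected factor. By Theorem~\ref{thm:orient}, we can orient them so that the total out-degree of each $v$ is a multiple of $m$, say $mn(v)$. Below we omit the argument $v$. Note that $d_1+d_2+r\le mn$, and in particular $n\ge1$.

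\smallskip\noindent{\it The cherries.}
Apply Lemma~\ref{lem:cherry} to each of the four groups of trees, with $X$ the side containing the tails. Take $q=m_1$ for the two groups with $i=1$, and $q=1$ for the two groups with $i=2$. We obtain sets $\mathcal C_1$ and $\mathcal C_2$ of cherries, all edge-disjoint. On both sides, the link graph of $\mathcal C_1$ is $m_1$-tree-connected and that of $\mathcal C_2$ is connected. Let $c_i$ count the cherries of $\mathcal C_i$ centred at $v$. The bound in Lemma~\ref{lem:cherry} and \eqref{eq:k} give
\begin{equation}\label{eq:c}
c_1\le m_1n,\qquad c_2<d_2/k_2\le\ell n/2 .
\end{equation}
Together with \eqref{eq:tree}, they also give
$$c_1+2c_2<\tfrac\ell m(d_1+d_2-3m)+3\le\ell n-\tfrac\ell m r-m_1 .$$
Since $r<m$ and $\ell+m_1\le m$, we conclude that
\begin{equation}\label{eq:room}
c_1+2c_2+r<\ell n+(m-\ell-m_1)\le(m-m_1)n .
\end{equation}

\smallskip\noindent{\it The factor $G_1$.}
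If $m_1=0$, let $G_1$ have no arcs. Otherwise, at each $v$ choose $m_1n-c_1$ outgoing crossing arcs that lie in no cherry. This is possible by \eqref{eq:c} and \eqref{eq:room}, as there are $mn-r-2c_1-2c_2$ such arcs. Lemma~\ref{lem:adjust}, applied with $\mathcal C_1$ and $q=m_1$, completes the chosen arcs to a factor $G_1$ with out-degrees $m_1n$ and in-degrees divisible by $m_1$.

\smallskip\noindent{\it The factor $G_2$.}
If $m_2=0$, let $G_2$ have no arcs. Otherwise, let $P$ be the set of arcs leaving $v$ that lie neither in $G_1$ nor in a cherry of $\mathcal C_2$. Then $|P|=(m_0+m_2)n-2c_2$. By \eqref{eq:room} we have $|P|>r$, so $P$ contains a crossing arc. By \eqref{eq:tree} and \eqref{eq:c} we have $0<m_2n-c_2<|P|$. Hence we can choose $m_2n-c_2$ arcs of $P$ of which an even number are inner. Indeed, if $P$ has an inner arc, set aside one inner and one crossing arc, choose all but one of the required arcs from the others, and finish with whichever of the two gives the right parity. Do this at every $v$. Lemma~\ref{lem:adjust}, applied with $\mathcal C_2$ and $q=2$, completes the chosen arcs to a factor $G_2$ with out-degrees $m_2n$ and even in-degrees.

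The remaining arcs form a factor $G_0$ with out-degrees $m_0n$, and Lemma~\ref{lem:three} finishes the proof.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
The graph $G$ is $14m$-tree-connected, so it has a $T^*$-edge-decomposition. If a copy identified two vertices of $T$, the path between them would map to a closed trail, and $G$ would have a cycle of length at most $\diam(T)$. So all copies are isomorphic.
\end{proof}

\section{Graphs with large minimum degree}

Fix a growth order $t_0,\ldots,t_m$ of $T$, and let $s_i$ be the parent of $t_i$. A {\it reserve} in a simple graph consists of a set $\mathcal R_i(v)$ of $2m$ isomorphic copies of $T$ for each vertex $v$ and each $i\in\{1,\ldots,m\}$, with the following properties:
\begin{itemize}
\item All the copies, over all $v$ and $i$, are edge-disjoint.
\item Every member of $\mathcal R_i(v)$ maps $s_i$ to $v$.
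\item No vertex other than $v$ lies in more than $m$ members of $\mathcal R_i(v)$.
\end{itemize}

\subsection{Building a reserve}

We grow the copies greedily, and each step draws on a slightly larger factor than the step before. Bar\'at and Gerbner~\cite{BG} extend subtrees in a similar way, using factors whose degrees grow geometrically.

\begin{lem}\label{lem:reserve}
Every simple graph $H$ with $\delta(H)\ge10m^4$ has a reserve.
\end{lem}

\begin{proof}
Put $K=m(1+2+\cdots+m)\le m^3$ and $h(x)=\lfloor d_H(x)/(2K)\rfloor\ge5m$. By Lemma~\ref{lem:split}, a balanced orientation of $H$ decomposes into $K$ factors in which the in-degree and the out-degree of each $x$ lie in $\{h(x),h(x)+1\}$. Give $K/m$ of these factors to each index $i$. Now fix $i$, and group its factors into $D_1,\ldots,D_m$, where $D_j$ is the union of $j$ of them.

Take a growth order $u_0,\ldots,u_m$ with $u_0=s_i$, and start every $\mathcal R_i(v)$ with $2m$ partial copies that map $u_0$ to $v$. In step $j=1,\ldots,m$, we extend all partial copies to $u_j$, one at a time. Let $u_p$ be the parent of $u_j$. A copy $\phi\in\mathcal R_i(v)$ with $\phi(u_p)=x$ will be extended along an unused arc of $D_j$ leaving $x$.

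The total number of partial copies that map $u_p$ to $x$ is $2m$ if $p=0$, and at most $d^-_{D_p}(x)\le p(h(x)+1)$ otherwise. In both cases it is at most $(j-1)h(x)+2m$. Since $d^+_{D_j}(x)\ge jh(x)$, more than $h(x)-2m\ge3m$ arcs are still available to $\phi$, and their heads are distinct. We have to avoid the at most $m$ vertices of $\phi$, and the vertices other than $v$ that already lie in $m$ members of $\mathcal R_i(v)$. There are at most $2m\cdot m/m=2m$ vertices of the second kind. So a suitable arc exists.
\end{proof}

\subsection{Repairing homomorphic copies}

\begin{lem}\label{lem:repair}
Let $G$ be a simple graph with a reserve. If the edges outside the reserve have a $T^*$-edge-decomposition $\mathcal A$, then $G$ has a $T$-edge-decomposition.
\end{lem}

\begin{proof}
As in~\cite{BHLMT}, call a homomorphic copy {\it $i$-good} if it is injective on $\{t_0,\ldots,t_i\}$. All copies are $0$-good. In round $i=1,\ldots,m$, we add the members of all sets $\mathcal R_i(v)$ to $\mathcal A$, and then make every member of $\mathcal A$ $i$-good without changing the set of covered edges. After round $m$, we have a $T$-edge-decomposition of $G$.

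Consider round $i$, in which all members are already $(i-1)$-good. The {\it stem} of a copy $\phi$ is the set $\{\phi(t_0),\ldots,\phi(t_{i-1})\}$. Two members $\phi,\psi$ with $\phi(s_i)=\psi(s_i)$ can be {\it switched}, by exchanging their values on the component of $T-s_it_i$ that contains $t_i$. This produces two homomorphic copies covering the same edges, and it changes no value on $t_0,\ldots,t_{i-1}$. In particular, stems do not change during the round.

Suppose that $\phi$ is not $i$-good, and put $v=\phi(s_i)$. Consider the $2m$ current copies $\psi$ that began the round as the members of $\mathcal R_i(v)$. As $\phi(t_i)\ne v$, at most $m$ of them have $\phi(t_i)$ in their stem. The vertices $\psi(t_i)$ are distinct neighbours of $v$, because $G$ is simple and the copies are edge-disjoint. So at most $i-1\le m-1$ of these vertices lie in the stem of $\phi$. Hence some $\psi$ has neither defect, and $\psi\neq\phi$ since $\phi$ has both. Switching $\phi$ and $\psi$ makes both of them $i$-good and affects no other copy. Repeat until all members are $i$-good.
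\end{proof}

It remains to find the reserve while keeping enough spanning trees.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Take a balanced orientation of $G$, so that $d^+(v)\ge150m^4$ for all $v$. Take $15m$ edge-disjoint spanning trees of $G$, and partition their edges according to their tails. By Lemma~\ref{lem:select}, there are $14m$ edge-disjoint spanning trees that use at most $\lceil\frac{14}{15}d^+(v)\rceil$ arcs leaving each $v$. In the factor formed by the other edges of $G$, each $v$ has degree at least $\lfloor d^+(v)/15\rfloor\ge10m^4$. By Lemma~\ref{lem:reserve}, this factor contains a reserve. The edges of $G$ outside the reserve form a $14m$-tree-connected graph of size divisible by $m$, which has a $T^*$-edge-decomposition by Theorem~\ref{thm:hom}. Lemma~\ref{lem:repair} now gives a $T$-edge-decomposition of $G$.
\end{proof}

\end{document}
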